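\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\ploc}{\pi_1^{\rm loc}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental groups of isolated lc singularities]{Fundamental groups of isolated lc singularities up to commensurability}
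\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to commensurability, the local fundamental groups of isolated log canonical singularities of dimensions $3$ and $4$. In dimension $4$, they are the fundamental groups of closed $3$-manifolds, together with five families of groups having an infinite abelian normal subgroup. A torsion-free group without non-trivial abelian normal subgroups occurs in dimension $4$ if and only if it is the fundamental group of a closed $3$-manifold. In particular, some finitely presented groups do not occur, and $4$ is the largest dimension where this happens. The proof lets the local fundamental group act on a simply connected branched cover of the dual complex. We then determine the kernel of this action by Hodge theory and convex geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

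The local fundamental group $\ploc(X;x)$ of a normal complex singularity is the fundamental group of a small punctured neighborhood of $x$. Mumford showed that it detects the smooth points of a surface~\cite{Mum61}. Kapovich and Koll\'ar showed that for isolated $3$-fold singularities it can be any finitely presented group~\cite{KK14}. The singularities of the minimal model program are more constrained. The group is finite for klt singularities, by a theorem of Braun~\cite{Bra21}, and it is virtually solvable for log canonical (lc) surface singularities~\cite[Theorem 3]{FM23}.

Larger groups appear for lc singularities of higher dimension. Koll\'ar constructed isolated lc $3$-fold singularities whose groups are cyclic extensions of surface groups~\cite{Kol11}. Figueroa and Moraga realized the surface groups themselves, and proved that non-abelian free groups do not occur for isolated lc $3$-fold singularities~\cite[Theorems 6 and 7]{FM23}. Their main result in dimension $4$ realizes the fundamental group of every closed $3$-manifold that embeds smoothly in $\rr^4$~\cite[Theorem 8]{FM23}. They asked whether some finitely presented group is missed in dimension $4$, and they expected that none is missed in dimension $5$~\cite[Section 7]{FM23}.

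In this article, we determine which groups occur for isolated lc singularities, up to commensurability. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Our singularities carry no boundary, so $K_X$ is $\qq$-Cartier. Closed manifolds are connected.

\subsection{Four-dimensional log canonical singularities}
For a commutative ring $R$, let $\Heis_{2k+1}(R)$ be the set $R^k\times R^k\times R$ with the product
\[
(a,b,c)(a',b',c')=(a+a',b+b',c+c'+a\cdot b').
\]
A unit $u\in R^\times$ acts on it by $(a,b,c)\mapsto(ua,ub,u^2c)$. A \emph{cusp group of rank $r$} is a group $\zz^r\rtimes\Gamma$, where $\Gamma\leqslant {\rm GL}_r(\zz)$ preserves an open convex cone $C\subset\rr^r$ containing no line and acts cocompactly on $C/\rr_{>0}$. These are the groups of Tsuchihashi's cusp singularities~\cite{Tsu83}.

\begin{introthm}\label{thm:four}
A group is commensurable with the local fundamental group of a $4$-dimensional isolated lc singularity if and only if it is commensurable with one of the following:
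\begin{enumerate}
\item[(i)] $\pi_1(M)$, where $M$ is a closed $3$-manifold,
\item[(ii)] $\zz^2\times\pi_1(S)$, where $S$ is a closed surface,
\item[(iii)] $\pi_1(J)\rtimes_g\zz$, where $g$ is an automorphism of an abelian surface $J$,
\item[(iv)] $\Heis_7(\zz)$,
\item[(v)] $\Heis_3(\oo_F)\rtimes\oo_F^\times$, where $F$ is a real quadratic field, or
\item[(vi)] a cusp group of rank $4$.
\end{enumerate}
\end{introthm}

For a large class of groups, we obtain the answer up to isomorphism.

\begin{introthm}\label{thm:exact}
Let $n\in\{2,3\}$, and let $G$ be a torsion-free group with no non-trivial abelian normal subgroup. Then $G$ is the local fundamental group of an isolated lc singularity of dimension $n+1$ if and only if $G$ is the fundamental group of a closed $n$-manifold.
\end{introthm}

For instance, neither $\zz^2*\zz$ nor the fundamental group of a Riemann surface of genus at least $2$ occurs in dimension $4$. This answers the question of Figueroa and Moraga for isolated singularities.

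\subsection{Three-dimensional log canonical singularities}
The same proof gives the list in dimension $3$.

\begin{introthm}\label{thm:three}
A group is commensurable with the local fundamental group of a $3$-dimensional isolated lc singularity if and only if it is commensurable with the fundamental group of a closed surface, with $\zz^3$, with $\Heis_5(\zz)$, or with a cusp group of rank $3$.
\end{introthm}

\subsection{Dual complexes}
The restrictions above start from the following statement, whose first part holds in every dimension. We write $\D(X;x)$ for the dual complex of the exceptional divisor of a dlt modification.

\begin{introthm}\label{thm:action}
Let $(X;x)$ be an isolated lc singularity of dimension $n+1$ that is not klt, and let $G=\ploc(X;x)$. Then $G$ acts on a simply connected, locally finite complex $\tD$ with quotient $\D(X;x)$. The kernel $H$ of the action is finitely generated and virtually nilpotent, and $G/H$ acts with finite stabilizers. If $n\leq3$, then $\tD$ is a PL manifold, possibly with boundary, of dimension $d\leq n$. The boundary is empty if $d=n$.
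\end{introthm}

The loops around the exceptional divisors generate a subgroup of $H$. For $n\leq 3$, we prove a dichotomy: this subgroup is either finite or of rank $d+1$. In the second case, these loops develop the cone over $\tD$ onto a convex cone, which leads to the groups (iv)--(vi). For the existence statements, we use the following result.

\begin{introthm}\label{thm:exist}
Let $M$ be a closed manifold of dimension $n\geq2$, and let $q\geq0$. There is an isolated lc singularity $(X;x)$ of dimension $n+q+1$ with $\ploc(X;x)\simeq\pi_1(M)\times\zz^{2q}$.
\end{introthm}

Every finitely presented group is the fundamental group of a closed $n$-manifold when $n\geq4$. Thus, there is nothing left to classify in dimension at least $5$.

The restrictions rely on two recent preprints about fundamental groups of projective Calabi--Yau pairs, by Fu and Song~\cite{FS26} and by Fu, Guo, Song, and Wang~\cite{FGSW26}. They enter only through Theorem~\ref{thm:nilp} below. We also borrow several ideas. Comparing a link with a tube around an exceptional divisor is the method of Tian and Xu~\cite{TX17} and Braun~\cite{Bra21} in the klt case. The local study of dual complexes follows Koll\'ar and Xu~\cite{KX16}. Weights were used to restrict the topology of links by Durfee and Hain~\cite{DH88}. Our convexity argument is a piecewise linear version of one due to Koszul~\cite{Kos68}, and it is close in spirit to~\cite{Tsu83}. The proof of Theorem~\ref{thm:exist} is a variant of the constructions in~\cite{Kol11,FM23}.

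Section~\ref{sec:prelim} collects preliminaries. We prove Theorem~\ref{thm:action} in Section~\ref{sec:action} and study the kernel $H$ in Section~\ref{sec:loops}. Section~\ref{sec:constr} contains the constructions. The classification is completed in Section~\ref{sec:class}, and Section~\ref{sec:ex} gives examples and questions.

\section{Preliminaries}\label{sec:prelim}

We work over $\cc$. Singularities are germs of algebraic varieties, and neighborhoods are Euclidean unless stated otherwise.

\subsection{Fundamental groups and weights}
In this subsection, we state three results that we use throughout.

\begin{theorem}[{\cite[Theorem 1]{Bra21}}]\label{thm:braun}
Every point of a klt variety $W$ has arbitrarily small neighborhoods whose smooth loci have finite fundamental group. Hence, every homomorphism from $\pi_1(W_\reg)$ to a torsion-free group factors through $\pi_1(W)$.
\end{theorem}

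\begin{theorem}[{\cite[Theorem 1.3]{FS26}, \cite[Theorem 1.3]{FGSW26}}]\label{thm:nilp}
Let $(W,\Delta)$ be a projective lc pair with $\Delta$ reduced and $K_W+\Delta\sim0$. Then $\pi_1(W_\reg\setminus\Delta)$ is virtually nilpotent. If $\Delta=0$ and $W$ is klt, then it is virtually abelian.
\end{theorem}

An independent proof of virtual nilpotency is given in~\cite{JL26}. The third result is the semipurity of links; see~\cite{Ste83} and~\cite[Chapter 6]{PS08}.

\begin{theorem}\label{thm:semi}
Let $(X;x)$ be an isolated normal singularity of dimension $n+1$. Let $\widehat E$ be the exceptional divisor of a log resolution that is an isomorphism away from $x$, and let $\widehat E^{(r)}$ be the disjoint union of the $r$-fold intersections of its components. If $r\geq1$ and $k+r\leq n$, then the complex of alternating Gysin maps
\[
H^{k-2}(\widehat E^{(r+1)},\cc)\longrightarrow H^k(\widehat E^{(r)},\cc)\longrightarrow H^{k+2}(\widehat E^{(r-1)},\cc)
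\]
is exact. For $r=1$, the last term is read as $H^{k+2}(\widehat E^{(1)},\cc)$, and the last map is the Gysin map to the resolution followed by restriction.
\end{theorem}

Indeed, the homology of this complex is the weight $k+2r$ part of the cohomology of the link in degree $k+r$. Semipurity says that in degrees at most $n$ the weights do not exceed the degree.

\subsection{Dlt modifications}
We need a dlt modification with an anti-ample exceptional divisor. Models of this kind are studied in~\cite{Kol21}. We include a proof.

\begin{lemma}\label{lem:dlt}
Let $(X;x)$ be an isolated lc singularity that is not klt. There is a projective birational morphism $\pi\colon Y\to X$, an isomorphism away from $x$, such that:
\begin{enumerate}
\item $E=\pi^{-1}(x)$ is a reduced divisor with $\qq$-Cartier components,
\item $(Y,E)$ is dlt and $K_Y+E=\pi^*K_X$, and
\item there is an effective $\qq$-divisor $\Theta$ with support $E$ such that $-\Theta$ is $\pi$-ample.
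\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution $\widehat Y\to X$, an isomorphism away from $x$, with a $\qq$-divisor $\widehat\Theta>0$ supported on the exceptional divisor $\widehat E$ and anti-ample over $X$. Write $K_{\widehat Y}+\widehat E\equiv_X\sum b_i\widehat E_i$, so $b_i\geq0$. We choose $\widehat\Theta$ general, with coefficients smaller than $1$ and than every positive $b_i$. Let $Y$ be the log canonical model over $X$ of the klt pair $(\widehat Y,\widehat E-\widehat\Theta)$, and let $E$ and $\Theta$ be the push-forwards. By~\cite[Corollary 1.1.5]{BCHM10}, small perturbations of $\widehat\Theta$ give the same model. Hence, $K_Y$ and the components of $E$ are $\qq$-Cartier.

The exceptional divisor $\sum b_iE_i-\Theta$ is $\pi$-ample. By the negativity lemma, every $\widehat E_i$ with $b_i>0$ is contracted. Thus $K_Y+E=\pi^*K_X$ and $-\Theta$ is $\pi$-ample. Since $X$ is not klt, we have $E\neq0$, and then $E=\pi^{-1}(x)$.

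Let $p_1$ and $p_2$ be the maps from a common resolution to $\widehat Y$ and $Y$. Then
\[
p_1^*(K_{\widehat Y}+\widehat E)-p_2^*(K_Y+E)\geq R:=p_1^*\widehat\Theta-p_2^*\Theta .
\]
By the negativity lemma, $R$ is effective and contains every fiber of $p_2$ that is not contracted by $p_1$. An lc place of $(Y,E)$ has non-positive coefficient in the left-hand side, so it does not appear in $R$. Therefore, $Y\dashrightarrow\widehat Y$ is a morphism at the generic point of each lc center. It contracts no divisor and $\widehat Y$ is smooth, so it is an open immersion there. Hence, $(Y,E)$ is dlt.
\end{proof}

\subsection{Finite covers of dlt pairs}\label{subsec:covers}
Let $(W_0,\Delta_0)$ be a dlt pair such that $\Delta_0$ is reduced with $\qq$-Cartier components. Let $W$ be the normalization of $W_0$ in a finite \'etale cover of $(W_0)_\reg\setminus\Delta_0$, and let $\Delta$ be the reduced preimage of $\Delta_0$. Then $(W,\Delta)$ is the log pull-back of $(W_0,\Delta_0)$. It is toroidal, with quotient singularities, over the snc locus. Its lc centers are the components of the preimages of the strata of $\Delta_0$, and we call them \emph{strata} too.

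The strata over a given stratum $V_0$ are normal and disjoint. Indeed, they become minimal lc centers once we slightly decrease the coefficients of the components of $\Delta_0$ not containing $V_0$. It follows that the components of $\Delta$ are $\qq$-Cartier and that $W$ is klt. The dual complex $\D(\Delta)$ has one cell for each stratum, as usual.

\begin{definition}
A pair $(W,\Delta)$ is \emph{admissible} if it arises in this way from a projective pair $(W_0,\Delta_0)$ with $K_{W_0}+\Delta_0\sim0$.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $(W,\Delta)$ be an admissible pair of dimension $m$.
\begin{enumerate}
\item For every stratum $V$, the map $H^1(W,\qq)\to H^1(V,\qq)$ is injective.
\item If $\D(\Delta)$ is disconnected, then it consists of two points.
\item If $\dim\D(\Delta)=0$, then $\Delta$ has $1+h^{m-1}(W,\oo_W)$ components.
\item If $m=3$ and $H^1(\D(\Delta),\qq)\neq0$, then $H^1(W,\qq)\neq0$.
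\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Proposition 19]{KX16}, applied to dlt modifications, every lc center of a log Calabi--Yau pair dominates any non-uniruled variety dominated by the pair. So $V$ and $W$ have the same image in the Albanese variety of $W$, which proves (1). Statement (2) is the connectedness theorem~\cite[Proposition 4.37]{Kol13}, applied to a dlt modification.

Next, consider the sequence $0\to\omega_W\to\oo_W\to\oo_\Delta\to0$. The map $H^1(\oo_W)\to H^1(\oo_\Delta)$ is injective by (1). So $h^0(\oo_\Delta)=1+h^1(\omega_W)$, and Serre duality gives (3). For (4), note that $H^1(\D(\Delta),\cc)$ injects into $H^1(\oo_\Delta)$, because regular functions on the components of $\Delta$ are constant. The latter group lies between $H^1(\oo_W)$ and $H^2(\omega_W)\simeq H^1(\oo_W)^\vee$ in the long exact sequence.
\end{proof}

\section{The action on the dual complex}\label{sec:action}

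In this section, we prove Theorem~\ref{thm:action}. Let $(X;x)$ be an isolated lc singularity of dimension $n+1$ that is not klt, and let $(Y,E)$ be as in Lemma~\ref{lem:dlt}. The minimal strata of $E$ all have the same dimension $n-d$~\cite[Theorem 4.40]{Kol13}. So $\D(E)$ has pure dimension $d$.

\subsection{The complex $\tD$}
Triangulate $Y$ so that the strata are subcomplexes. Let $N_W$ be the open star of a stratum $W$ in the barycentric subdivision. The connected components of the intersections of the sets $N_{E_i}$ are exactly the sets $N_W$. We shrink $Y$ to $\bigcup N_{E_i}$, and set
\[
U=Y\setminus E,\qquad U_W=N_W\setminus E,\qquad G=\pi_1(U)=\ploc(X;x).
\]
Each $U_W$ is connected, since $Y$ is normal. Replacing $N_W$ with a smaller regular neighborhood of $W$ does not change the homotopy type of $U_W$.

Let $\widetilde U$ be the universal cover of $U$. We define $\tD$ as the complex with one cell of dimension $\operatorname{codim}W-1$ for each connected component of the preimage of $U_W$ in $\widetilde U$. Incidence is given by reverse inclusion. This is the nerve of an open cover of $\widetilde U$, so it is simply connected. The group $G$ acts on $\tD$ with quotient $\D(E)$. The stabilizer $G_\sigma$ of a cell $\sigma$ over $W$ fixes $\sigma$ pointwise, and it is the image of $\pi_1(U_W)$ for a suitable base point. The cells of dimension $d-1$ are called \emph{walls}.

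The index one cover of $K_Y+E$ is \'etale over $Y_\reg$, and it again satisfies Lemma~\ref{lem:dlt}. Passing to it replaces $G$ with a normal subgroup of finite index and does not change $\tD$. So, from now on, we assume that
\[
K_Y+E\sim0 .
\]

\subsection{A Lefschetz theorem for the strata}
Let $W$ be a stratum, and let $\Delta_W$ be the union of the smaller strata in $W$. Let $W^\circ$ be the set of points of $W\setminus\Delta_W$ at which $(Y,E)$ is snc. Let $T_W\to W^\circ$ be the product of the normal circle bundles of the components containing $W$. A tubular neighborhood gives a map $T_W\to U_W$.

\begin{lemma}\label{lem:lef}
\leavevmode
\begin{enumerate}
\item The complement of $W^\circ$ in $W\setminus\Delta_W$ has codimension at least $2$. In particular, $(W,\Delta_W)$ is admissible and $\pi_1(W^\circ)=\pi_1(W_\reg\setminus\Delta_W)$.
\item The homomorphism $\pi_1(T_W)\to\pi_1(U_W)$ is surjective.
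\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in W$, let $E_1,\dots,E_k$ be the components through $y$, and let $V$ be the smallest stratum through $y$. The $E_i$ generate a finite subgroup of the local class group. It defines a Galois cover of germs $\nu\colon(Y';y')\to(Y;y)$, \'etale over $Y_\reg$, on which each $\nu^*E_i$ has an equation $t_i$. Let $E'=\nu^*E$. The scheme $V'=\{t_1=\dots=t_k=0\}$ is Cohen--Macaulay and generically reduced, and it is a minimal lc center. Hence, it is reduced and normal. Thus, $(Y',E')$ is snc along $V'_\reg$.

For (1), we apply this at the generic point of a divisor of $W$ not contained in $\Delta_W$. There, $V'$ is smooth. An element of the inertia group fixes a divisor of $V'$ pointwise and preserves the residue on $V'$ of a generator of $\omega_Y(E)$. So it acts trivially on $V'$. As $\nu$ is \'etale over the generic point of $W$, this element is the identity. Hence, $(Y,E)$ is snc at the point in question.

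For (2), fix a covering space of $U_W$. By a \emph{section near} a subset $S\subset W$, we mean a section over $\Omega\setminus E$ for some neighborhood $\Omega$ of $S$ in $Y$. It suffices to show that every section $s$ near $W^\circ$ extends over $U_W$, since we may apply this to the cover defined by the image of $\pi_1(T_W)$. By normality, local extensions are unique. Since $W$ is compact, it is enough to extend $s$ near each point $y\in W$.

\emph{Step 1: We treat the snc points.} Suppose that $(Y,E)$ is snc at $y$, and let $B$ be a small polydisc around $y$. The restriction of $T_W$ to $W^\circ\cap B$ is connected, and its fundamental group surjects onto $\pi_1(B\setminus E)$. So $s$ extends near $y$.

Now let $y$ be arbitrary. We have extended $s$ near a dense Zariski open subset of $V$. By the same argument, its pull-back to $Y'$ extends near $V'_\reg$. It suffices to extend this pull-back near $y'$. Indeed, the extension is Galois invariant by uniqueness, and it agrees with $s$ near $W^\circ$ because $W$ is normal. We may assume that $V'$ is singular, so $m=\dim V'\geq2$.

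\emph{Step 2: We fiber $Y'$ by curves.} Complete $t=(t_1,\dots,t_k)$ to a finite map of germs
\[
g=(t,w,z)\colon(Y';y')\to(\cc^k\times\cc^{m-1}\times\cc;0).
\]
It is \'etale at a general point of $V'$. So it is \'etale outside the preimage of a hypersurface $R$ not containing $\{t=0\}$. After a linear change of $(w,z)$, the hypersurface $R$ is defined by a reduced Weierstrass polynomial $f$ in $z$. Choose a polydisc $Q$ in the $(t,w)$-space and $r>0$ such that the roots of $f$ over $Q$ satisfy $|z|<r$. Set
\[
B=g^{-1}(Q\times\{|z|\leq r\}),\qquad h=(t,w)\colon B\to Q .
\]
We may assume that $B$ is connected and that $h$ is proper. As $g$ is \'etale over $Q\times\{r\}$, the map $h$ has a section $\varsigma\colon Q\to B$ with $z\circ\varsigma=r$.

Let $Q^*\subset Q$ be the locus where $t_1\cdots t_k$ and the discriminant of $f$ do not vanish. Then $h^{-1}(Q^*)\setminus g^{-1}(R)\to Q^*$ is a fiber bundle. Its total space is the complement of an analytic subset in the connected manifold $B\setminus E'$. Hence, for any $(t^0,w^0)\in Q^*$, the group $\pi_1(B\setminus E')$ is generated by loops in the fiber $h^{-1}(t^0,w^0)$ and loops in $\varsigma(Q^*)$. The section $\varsigma$ is defined on all of $Q$. So the latter loops can be taken in the torus $\varsigma(\{|t_i|=|t_i^0|\}\times\{w^0\})$.

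Since $V'$ is normal, its singular locus has dimension at most $m-2$. So the compact curve $h^{-1}(0,w^0)$ lies in $V'_\reg$ for general $w^0$. If $t^0$ is general and small enough, then all the above loops lie in the domain of $s$. Thus, the value of $s$ at the base point is fixed by $\pi_1(B\setminus E')$, and it defines a section over $B\setminus E'$. This section agrees with $s$ near the connected set $V'_\reg\cap B$.
\end{proof}

The fiber of a principal torus bundle has central image in the fundamental group. So, for each vertex $v$ of $\tD$, the loop around the corresponding component of $E$ defines a central element $a_v\in G_v$. For a cell $\sigma$ over $W$, the group $A_\sigma=\langle a_v\mid v\in\sigma\rangle$ is central in $G_\sigma$, and Lemma~\ref{lem:lef} gives a surjection
\begin{equation}\label{eq:surj}
\pi_1(W_\reg\setminus\Delta_W)\twoheadrightarrow G_\sigma/A_\sigma .
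\end{equation}
By Theorem~\ref{thm:nilp}, each $G_\sigma$ is finitely generated and virtually nilpotent.

\begin{proof}[Proof of Theorem~\ref{thm:action}]
We may assume that $d\geq1$. Let $\sigma$ be a cell over $W$, and let $P\leqslant G_\sigma$ be a subgroup of finite index containing $A_\sigma$. By~\eqref{eq:surj}, it defines an admissible pair $(W_P,\Delta_P)$, finite over $W$.

Let $\sigma'\supset\sigma$ be a cell over a stratum $V\subset W$. By Lemma~\ref{lem:lef}(2), the tube around $V^\circ$ in $W$ has fundamental group with image $G_{\sigma'}/A_\sigma$ in $G_\sigma/A_\sigma$. So the strata of $W_P$ over $V$ correspond to $P\backslash G_\sigma/G_{\sigma'}$, compatibly with inclusions. That is,
\begin{equation}\label{eq:link}
\Lk(\sigma)/P=\D(\Delta_P).
\end{equation}

\emph{Step 1: We show that $G_\tau=H$ for every $d$-cell $\tau$.} By Mal'cev's theorem, every subgroup of $G_\sigma$ is an intersection of subgroups of finite index. Hence, finitely many distinct cells of $\Lk(\sigma)$ have distinct images in $\Lk(\sigma)/P$ for a suitable $P$. The same holds for connected components. By~\eqref{eq:link} and Lemma~\ref{lem:adm}(2), a wall lies in at most two $d$-cells, and the link of a cell of codimension at least $2$ is connected.

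It follows that any two $d$-cells are joined by a chain of $d$-cells in which consecutive members share a wall. An element that fixes a $d$-cell pointwise fixes its neighbors, so it acts trivially on $\tD$. Thus $G_\tau=H$. In particular, $H$ is finitely generated and virtually nilpotent, and it contains every $a_v$.

\emph{Step 2: We show that $G_\sigma/H$ is finite.} Otherwise, there are a subgroup $P\supset H$ of finite index in $G_\sigma$ and a non-zero homomorphism $P/H\to\zz$. We view it as a homomorphism on $\pi_1((W_P)_\reg\setminus\Delta_P)$. It kills the loops around $\Delta_P$, since these come from $H$. By Theorem~\ref{thm:braun}, it defines a non-zero class in $H^1(W_P,\qq)$. This class vanishes on the minimal strata of $W_P$, by Step 1. This contradicts Lemma~\ref{lem:adm}(1).

Hence, $\tD$ is locally finite, and $\Lk(\sigma)=\D(\Delta_H)$.

\emph{Step 3: We show that $\tD$ is a manifold if $n\leq3$.} By Step 1, the link of a cell of codimension $2$ is an interval or a circle. If $d=n$, then the strata of the walls are curves, so each wall lies in two $d$-cells by Lemma~\ref{lem:adm}(3).

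It remains to consider a vertex when $d=n=3$. Its link is a closed connected surface. The minimal strata are points, so this surface has $b_1=0$ by Lemma~\ref{lem:adm}(1) and (4). The iterated residues of a generator of $\omega_Y(E)$ orient the $3$-cells of $\D(E)$ coherently, by the residue theorem on the $1$-dimensional strata. The map $\tD\to\D(E)$ is a local homeomorphism along the walls, so $\tD$ is oriented too. Hence, the link is a sphere.
\end{proof}

\section{Loops around the exceptional divisors}\label{sec:loops}

In this section, we keep the previous notation and assume that $n\in\{2,3\}$. We study $G$ up to commensurability. When we pass to a subgroup of finite index, we replace $(Y,E)$ with the corresponding cover as in Subsection~\ref{subsec:covers}, and we replace $\Theta$ with its pull-back. The complex $\tD$ does not change, the strata remain admissible, and each $a_v$ is replaced with a power.

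\subsection{Reduction to a free action}

\begin{lemma}\label{lem:red}
After passing to a subgroup of finite index in $G$, the group $H$ is torsion-free and nilpotent, and $\Gamma=G/H$ acts freely on $\tD$, preserving the orientation.
\end{lemma}

\begin{proof}
The quotient of $\tD$ is a compact good orbifold of dimension at most $3$. Such an orbifold is finitely covered by a manifold. This is classical for $d\leq2$, and it is~\cite[Corollary 1.3]{BLP05} for $d=3$. So we may assume that $\Gamma$ is the fundamental group of a compact oriented manifold of dimension at most $3$.

These groups are good in the sense of Serre. In dimension $3$, this follows from work of Agol, Cavendish, Wilton--Zalesskii, and Wise; see~\cite{AFW15}. In particular, every extension of $\Gamma$ by a finite group splits over a subgroup of finite index. We apply this to $G/H_1$, where $H_1$ is a torsion-free nilpotent characteristic subgroup of finite index in $H$.
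\end{proof}

Now $\D=\D(E)=\tD/\Gamma$ is a compact manifold and $G_\sigma=H$ for every $\sigma$. The $\Gamma$-cover of $U$ is trivial over each $U_W$, so it extends to an \'etale cover $\widetilde Y\to Y$. Let $\widetilde E=\sum E_v$ be the preimage of $E$, and let $W_\sigma$ be the stratum of $\widetilde E$ associated with a cell $\sigma$. Note that $\pi_1(\widetilde Y\setminus\widetilde E)=H$.

The elements $a_v$ are central in $H$. Let $A$ be the set of elements of $H$ with a non-trivial power in $\langle a_v\rangle_v$. Since $H$ is torsion-free and nilpotent, $A$ is a central subgroup, and $\Lambda=H/A$ is torsion-free. We write $A$ additively and let $\rho$ be its rank.

Applying~\eqref{eq:surj} and Theorem~\ref{thm:nilp} to a minimal stratum $V$, we see that $\Lambda$ is virtually abelian. Being torsion-free and nilpotent, it is free abelian. By Theorem~\ref{thm:braun}, the map $H\to\Lambda$ factors through $\pi_1(\widetilde Y)=\pi_1(\widetilde E)$. Hence
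\[
\Lambda=H_1(\widetilde E,\zz)/\text{torsion}.
\]

The space $\Lambda_\qq$ is the direct limit of the first homology groups of the finite unions of components of $\widetilde E$. So it carries a $\Gamma$-invariant mixed Hodge structure, which is a quotient of $H_1(V,\qq)$. Therefore, $J=\Lambda_\rr/\Lambda$ is an abelian variety on which $\Gamma$ acts. We set $q=\dim J$.

Every stratum, and every smooth projective variety mapping to $\widetilde E$, has a morphism $\alpha$ to $J$, well defined up to translation. The variety $V$ has canonical singularities and $K_V\sim0$. So its Albanese map is a surjective \'etale fiber bundle~\cite[Theorem 8.3]{Kaw85}. Thus, every $W_\sigma$ surjects onto $J$, and
\begin{equation}\label{eq:q}
q\leq n-d .
\end{equation}
The action of $\Gamma$ on $H^{q,0}(J)$ has finite image~\cite[Theorem 14.10]{Uen75}. Passing to a subgroup of finite index, we assume that $\Gamma$ acts trivially on $H^{q,0}(J)$ and on $\det A$.

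\subsection{The rank of the group of loops}
Let $\widehat Y\to Y$ be a log resolution that is an isomorphism over $U$ and toroidal over the generic points of the strata. Let $\widehat E$ be the reduced preimage of $E$. On the induced $\Gamma$-cover of $\widehat Y$, we denote the components over $\widehat E$ by $\widehat E_i$ and the loops around them by $a_i$. These loops are trivial in $\pi_1(\widetilde Y)$, so they lie in $A$.

Each $\ell\in\Hom(A,\qq)$ sends the class of the central extension $0\to A\to H\to\Lambda\to0$ to a class $\omega_\ell\in H^2(J,\qq)$. Up to a sign, which we fix by the next lemma, $\omega_\ell$ is the composition of the commutator pairing with $\ell$.

\begin{lemma}\label{lem:rel}
On the $\Gamma$-cover of $\widehat Y$, the class $\sum_i\ell(a_i)[\widehat E_i]$ is the pull-back of $\omega_\ell$. The class $\omega_\ell$ has type $(1,1)$, and on every stratum $W_\sigma$ we have
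\begin{equation}\label{eq:rel}
\sum_v\ell(a_v)E_v|_{W_\sigma}\equiv\alpha^*\omega_\ell .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\ell$ is integral. The push-out of $H$ along $\ell$ is the fundamental group of a circle bundle over $J$ with class $\omega_\ell$. Pull this bundle back along the classifying map of $\pi_1(\widetilde Y)\to\Lambda$. The homomorphism from $H$ to the push-out gives a section away from $\bigcup\widehat E_i$, with winding number $\ell(a_i)$ around $\widehat E_i$. This proves the first claim.

Some $\widehat E_i$ surjects onto $J$, and the pull-back of $\omega_\ell$ to it is algebraic. So $\omega_\ell$ has type $(1,1)$. Finally, $\sum\ell(a_i)\widehat E_i$ is numerically trivial over $\widetilde Y$. Hence, it is the pull-back of $\sum\ell(a_v)E_v$, which gives~\eqref{eq:rel}.
\end{proof}

Let $m_v>0$ be the coefficient of $E_v$ in the pull-back of $\Theta$. For a wall $\sigma$ contained in two $d$-cells $\tau_\pm$, we write $a_\pm$ and $m_\pm$ for the data at the vertices opposite to $\sigma$.

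\begin{lemma}\label{lem:wall}
\leavevmode
\begin{enumerate}
\item For every $d$-cell $\tau$, the vectors $a_v$ with $v\in\tau$ span $A_\qq$. So $\rho\leq d+1$.
\item If $q=n-d$, then $\tD$ has no boundary. Moreover, for every wall $\sigma$ there are rational numbers $c_\pm>0$ and $c_v$ such that
\[
c_+a_++c_-a_-+\sum_{v\in\sigma}c_va_v=0,\qquad c_+m_++c_-m_-+\sum_{v\in\sigma}c_vm_v<0 .
\]
\item If $d=n-1$ and $\tD\simeq\rr^d$, then $q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\sigma$ be a wall between $\tau_\pm$, and let $\ell$ vanish on $a_v$ for all $v\in\tau_+$. By~\eqref{eq:rel}, the class $\alpha^*\omega_\ell$ on $W_\sigma$ is a positive multiple of $\ell(a_-)W_{\tau_-}$. The stratum $W_{\tau_+}$ is disjoint from $W_{\tau_-}$ and surjects onto $J$, so $\omega_\ell=0$. Then $\ell(a_-)=0$. Hence, the span does not change when we cross a wall.

For (2), the stratum $W_\sigma$ of a wall has dimension $q+1$ and surjects onto $J$. So $H^q(\oo_{W_\sigma})\neq0$, and $\sigma$ lies in two $d$-cells by Lemma~\ref{lem:adm}(3). A general fiber of $W_\sigma\to J$ is a curve meeting both $W_{\tau_\pm}$. We intersect it with~\eqref{eq:rel} and with $\Theta$.

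For (3), the minimal strata are elliptic curves. Every stratum has $H^1(W_\sigma,\qq)\neq0$, by Lemma~\ref{lem:adm}(3) and (4). These groups have even rank, so by Lemma~\ref{lem:adm}(1) all the restriction maps between them are isomorphisms. They form a local system of rank $2$ on the contractible space $\tD$. The Mayer--Vietoris spectral sequence then gives $H^1(\widetilde E,\qq)\simeq\qq^2$.
\end{proof}

\begin{proposition}\label{prop:dich}
Either $\rho=0$, or $\rho=d+1$ and $q=n-d$.
\end{proposition}

\begin{proof}
Assume that $\rho>0$. By~\eqref{eq:q} and Lemma~\ref{lem:wall}(1), it suffices to prove that $q+\rho\geq n+1$. Fix a generator $\theta$ of $H^{q,0}(J)$ and a determinant on $A$. Each component of $\widehat E^{(\rho)}$ lifts isomorphically to the $\Gamma$-cover, where it is a component of some $\widehat E_{i_1}\cap\dots\cap\widehat E_{i_\rho}$. On it, we consider the class
\[
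\det(a_{i_1},\dots,a_{i_\rho})\,\alpha^*\theta .
\]
This class does not depend on the lift. We obtain an element $\xi\in H^{q,0}(\widehat E^{(\rho)})$.

We claim that $\xi$ is a cycle in the complex of Theorem~\ref{thm:semi}. Consider a component of $\widehat E_{i_1}\cap\dots\cap\widehat E_{i_{\rho-1}}$, or any $\widehat E_i$ if $\rho=1$. Set $\ell=\det(a_{i_1},\dots,a_{i_{\rho-1}},-)$. By Lemma~\ref{lem:rel}, the image of $\xi$ on this component is, up to sign,
\[
\alpha^*\theta\cup\sum_j\ell(a_j)[\widehat E_j]=\alpha^*(\theta\cup\omega_\ell).
\]
This vanishes, because $\theta\cup\omega_\ell$ has type $(q+1,1)$ and $\dim J=q$.

By Lemma~\ref{lem:wall}(1), there is a cell $\sigma$ with $\rho$ vertices whose vectors $a_v$ form a basis of $A_\qq$. The resolution is toroidal over the generic point of $W_\sigma$. So some component of $\widehat E^{(\rho)}$ with non-zero determinant dominates $W_\sigma$, and hence $J$. Thus $\xi\neq0$.

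The image of a Gysin map has no component of type $(q,0)$, so $\xi$ is not a boundary. By Theorem~\ref{thm:semi}, we have $q+\rho\geq n+1$.
\end{proof}

\subsection{Convexity}
In this subsection, we assume that $\rho=d+1$ and $q=n-d$.

Let $\mathcal C$ be the cone over $\tD$ with its apex removed. We define two maps
\[
\delta\colon\mathcal C\to A_\rr,\qquad\varphi\colon\mathcal C\to\rr_{>0},
\]
linear on the cone over each cell, by $\delta(v)=a_v$ and $\varphi(v)=m_v$. The map $\delta$ is $\Gamma$-equivariant, and $\varphi$ is $\Gamma$-invariant. By Lemma~\ref{lem:wall}(1), $\delta$ is injective on the cone over each $d$-cell $\tau$. On that cone, $\varphi=\varphi_\tau\circ\delta$ for a unique $\varphi_\tau\in\Hom(A,\qq)$.

Lemma~\ref{lem:wall}(2) says that adjacent cones are mapped to opposite sides of their common wall, and that $\varphi_{\tau_+}(a_-)>m_-$. In other words, $\varphi$ is strictly concave across each wall. Moreover, \eqref{eq:rel} gives $\alpha^*\omega_{\varphi_\tau}\equiv\Theta|_{W_\tau}$. Since $W_\tau\to J$ is surjective, we conclude that
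\begin{equation}\label{eq:ample}
-\omega_{\varphi_\tau}\text{ is ample on }J .
\end{equation}
We call a path in $\mathcal C$ \emph{straight} if its composition with $\delta$ is affine and non-constant.

\begin{lemma}\label{lem:q1}
If $d\geq1$, then $q\neq1$.
\end{lemma}

\begin{proof}
Suppose that $q=1$. Then the degree of $\omega_\ell$ is $\ell(e)$ for a $\Gamma$-invariant vector $e\in A_\qq$. The numbers $\varphi_\tau(e)$ take finitely many values, and they are negative by~\eqref{eq:ample}.

Follow the straight path in the direction $e$ from a general point of $\mathcal C$. Its image avoids the images of the cones of codimension at least $2$, and it crosses walls transversally. The slope $\varphi_\tau(e)$ of $\varphi$ strictly decreases at each crossing. So the path eventually stays in one cone forever, with negative slope. This contradicts $\varphi>0$.
\end{proof}

Thus, either $d=0$, or $d=n$, or $(n,d,q)=(3,1,2)$.

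\begin{lemma}\label{lem:convex}
If $d\geq1$, then $\delta$ is a homeomorphism onto an open convex cone containing no line.
\end{lemma}

\begin{proof}
\emph{Step 1: We show that $\delta$ is a local homeomorphism.} We know this along the walls, which settles the case $d=1$. Assume that $d=n$, so $q=0$. Let $\sigma$ be a cell of codimension $2$. The boundary of the surface $W_\sigma$ is a cycle of curves. Let $C_1,\dots,C_s$ be the positive multiples of these curves cut out by the divisors $E_v$. Let $b_1,\dots,b_s$ be the images of the corresponding vectors $a_v$ in the plane $A_\rr/\langle a_v\mid v\in\sigma\rangle$. They turn steadily around the origin, and we must show that they do so only once.

Take a general linear form $\ell$ on this plane. By~\eqref{eq:rel}, we have $\sum\ell(b_i)C_i\equiv0$. Let $I$ be a maximal arc of consecutive indices with $\ell(b_i)>0$, and set $P_I=\sum_{i\in I}\ell(b_i)C_i$. For $j\in I$, we have
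\[
P_I\cdot C_j=-\sum_{i\notin I}\ell(b_i)\,C_i\cdot C_j\geq0,
\]
with strict inequality at the ends of $I$. Hence $P_I^2>0$. If the vectors turned more than once, then there would be two such divisors with disjoint supports. This contradicts the Hodge index theorem.

Finally, at a vertex with $d=3$, the map $\delta$ induces a local homeomorphism $S^2\to S^2$ on links. Such a map is a homeomorphism.

\emph{Step 2: We bound the lengths of straight paths.} Near an interior point of the cone over a cell $\sigma$, strict concavity across the walls gives $\varphi=\min_{\tau\supset\sigma}\varphi_\tau\circ\delta$. Moreover, the minimum is attained by $\tau$ exactly on the cone over $\tau$~\cite[Lemma 6.1.13]{CLS11}. So $\varphi$ is concave along straight paths, and a straight path on which $\varphi$ is constant stays in a single cone.

The group $\Gamma\times\rr_{>0}$ acts properly and cocompactly on $\mathcal C$. Fix an invariant Riemannian metric; it is complete. Straight paths on which $\varphi$ is constant have length less than some constant $R$. By compactness, there is $\eta>0$ such that $\log\varphi$ oscillates by at least $\eta$ along every straight path of length $R$. Any straight path splits into two pieces on which $\varphi$ is monotone. So its length is bounded in terms of the oscillation of $\log\varphi$ along it.

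\emph{Step 3: We conclude.} Fix $p\in\mathcal C$. The set consisting of $p$ and the endpoints of the straight paths from $p$ is open. Let $p_k$ be a convergent sequence in this set. Along the path from $p$ to $p_k$, concavity gives
\[
\min\{\varphi(p),\varphi(p_k)\}\leq\varphi\leq\varphi(p)+c\,\|\delta(p_k)-\delta(p)\|,
\]
where $c$ depends only on $p$. By Step 2, these paths stay in a compact set. So they converge to a straight or constant path, and our set is also closed.

Hence, any two distinct points of $\mathcal C$ are joined by a straight path. Therefore, $\delta$ is injective with convex image. On a line in the image, the positive concave function $\varphi$ would be constant, contradicting Step 2.
\end{proof}

\begin{proposition}\label{prop:cusp}
If $\rho>0$, then $G$ is commensurable with $\Heis_{2n+1}(\zz)$, with a cusp group of rank $n+1$, or, when $n=3$, with $\Heis_3(\oo_F)\rtimes\oo_F^\times$ for a real quadratic field $F$.
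\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dich} and Lemma~\ref{lem:q1}, there are three cases.

\emph{Case 1: $d=0$.} Then $G=H$ is a central extension of $\zz^{2n}$ by $\zz$. The commutator pairing is non-degenerate by~\eqref{eq:ample}. So $G$ is commensurable with $\Heis_{2n+1}(\zz)$.

\emph{Case 2: $d=n$.} Then $H=A\simeq\zz^{n+1}$. By Lemma~\ref{lem:convex}, the action of $\Gamma$ on $A$ is faithful, $A\rtimes\Gamma$ is a cusp group, and $\tD$ is contractible. Let $\mathcal A$ be the local system defined by $A_\qq$, and let $\epsilon\in H^2(\Gamma,A_\qq)=H^2(\D,\mathcal A)$ be the class of the extension $G$. It suffices to show that $\epsilon=0$, for then $G$ has finite index in $\frac1mA\rtimes\Gamma$ for some $m$.

The pull-back of $\epsilon$ to $U$ vanishes, since $\pi_1(U)=G$. So its pull-back to $\widehat Y$ is the class of a divisor supported on $\widehat E$ with coefficients in $\mathcal A$. By the exponential sequence, it maps to zero in $H^2(\widehat Y,\mathcal A\otimes\oo)$. This group equals $H^2(Y,\mathcal A\otimes\oo)$, because $Y$ has rational singularities.

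Now restrict to the complex of sheaves $\bigoplus_{\dim\sigma=\bullet}\mathcal A\otimes\oo_{W_\sigma}$, where $\sigma$ runs over the cells of $\D$. In its hypercohomology spectral sequence, the bottom row computes $H^*(\D,\mathcal A_\cc)$. The next row vanishes, since $H^1(\oo_{W_\sigma})=0$ by Lemma~\ref{lem:adm}(1). Thus, $H^2(\D,\mathcal A_\cc)$ injects into the hypercohomology, and $\epsilon=0$.

\emph{Case 3: $(n,d,q)=(3,1,2)$.} Then $\tD\simeq\rr$ and $\Gamma=\langle g\rangle\simeq\zz$. By Lemma~\ref{lem:convex}, the eigenvalues of $g$ on $A\simeq\zz^2$ are $\lambda^{\pm1}$, where $\lambda>1$ is a unit of a real quadratic field $F$. Write $\varphi_\tau=\ell_++\ell_-$, with $\ell_\pm\circ g=\lambda^{\pm1}\ell_\pm$. The forms $\ell_\pm$ are defined over $F$ and are Galois conjugate.

Let $h_\pm$ be the Hermitian form on $\Lambda_\rr\simeq\cc^2$ associated with $-\omega_{\ell_\pm}$. By~\eqref{eq:ample}, the form $(g^k)^*(h_++h_-)=\lambda^kh_++\lambda^{-k}h_-$ is positive definite for all $k\in\zz$. So $h_\pm\geq0$. Since $g$ preserves the volume of $\Lambda_\rr$ and rescales $h_\pm$, both forms are degenerate. Hence $\Lambda_\rr=\ker h_-\oplus\ker h_+$ is a sum of two complex lines.

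These two subspaces are defined over $F$ and are Galois conjugate. This makes $\Lambda_\qq$ an $F$-vector space of dimension $2$. The commutator pairing is $F$-bilinear, with values in the $F$-line $A_\qq$ on which $g$ acts as $\lambda$. Thus, the rational Mal'cev completion of $H$ is $\Heis_3(F)$.

The element $g$ acts on the two complex lines by numbers of absolute values $\lambda^{\pm1/2}$. So $\lambda^{-1}g^2$ is a semisimple automorphism of $\Lambda_\qq$ whose eigenvalues are algebraic integers of absolute value $1$. By Kronecker's theorem, it has finite order. Hence, a power of $g$ acts on $\Lambda_\qq$ as a unit $u=\lambda^k$, with $k>0$, and on $A_\qq$ as $u^2$.

Choose a lift of this power to $G$. Its eigenvalues on $\Lambda_\qq$ and on $A_\qq$ are disjoint, so it preserves a complement of the center in the Lie algebra of $\Heis_3(F)$. Therefore, it acts as the standard action of $u$ in suitable coordinates. The lattices $H$ and $\Heis_3(\oo_F)$ are both invariant under it, and their intersection has finite index in each. As $\langle u\rangle$ has finite index in $\oo_F^\times$, the claim follows.
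\end{proof}

\section{From triangulations to lc singularities}\label{sec:constr}

In this section, we prove Theorem~\ref{thm:exist} and construct the remaining examples.

\subsection{Complete intersections in cones}
The first lemma combines~\cite[Proposition 10]{Kol11} with Mumford's relation~\cite{Mum61}. By a \emph{double stratum} of $Z$, we mean a codimension one component of the intersection of two components of $Z$.

\begin{lemma}\label{lem:loops}
Let $Z$ be a compact reduced Cartier divisor in a normal variety $Y$. Assume that $Z$ is connected in codimension one and has smooth components. Assume that each double stratum contains a point where $(Y,Z)$ is snc, and a point where it is isomorphic to $(\{x_1x_2=tx_3\},\{t=0\})$ times a smooth factor.

Then the loops around the components of $Z$ are all conjugate, in a punctured neighborhood of $Z$, to one loop $\gamma$. Let $C$ be a smooth rational curve in a component of $Z$, meeting the other components transversally and only at snc points of $(Y,Z)$ lying on exactly two components. Then $\gamma^{Z\cdot C}=1$.
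\end{lemma}

\begin{proof}
At an snc point of a double stratum, the loops $\gamma_1,\gamma_2$ around the two components commute. The conjugacy class of $\gamma_1\gamma_2^{-1}$ does not change as the point moves. Near the second special point, it is trivial, since $t$ induces an isomorphism $\pi_1(\{x_1x_2=tx_3,\ t\neq0\})\simeq\zz$. So $\gamma_1=\gamma_2$ at every such snc point.

Now push $C$ off its component by a general smooth section of the normal bundle. We get a sphere that meets $Z$ transversally with total multiplicity $Z\cdot C$. The loop around each intersection point equals $\gamma^{\pm1}$, and $\gamma$ is central in the tube around $C$. The product of these loops is trivial.
\end{proof}

\begin{proposition}\label{prop:ci}
Let $P$ be a smooth projective variety with a reduced snc divisor $B=B_0+\dots+B_c$, where the $B_j$ may be reducible. Assume that $K_P+B$ is torsion on a Zariski neighborhood of $B$. Let $Z$ be a connected component of $B_0\cap\dots\cap B_c$. Assume that $n=\dim Z\geq2$ and that $Z$ contains a $0$-dimensional stratum $p$ of $B$. Then, for every $q\geq0$, there is an isolated lc singularity of dimension $n+q+1$ with local fundamental group $\pi_1(Z)\times\zz^{2q}$.
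\end{proposition}

\begin{proof}
\emph{Step 1: We choose a polarization.} Blow up $p$, replace each $B_j$ with its strict transform, and add the exceptional divisor $B_p$ to $B_0$. The hypotheses still hold. The new variety $Z$ maps to the old one by collapsing $Z\cap B_p$. This set is a connected union of linear subspaces $\pp^n\subset B_p$ through a common point, so it is simply connected. Thus, $\pi_1(Z)$ is unchanged.

Let $L$ be the pull-back of a sufficiently ample line bundle, twisted by $-B_p$. Then $L$ and all the $L(B_j)$ are very ample, and $Z$ has a component $\pp^n$ on which $L$ has degree $1$. Finally, we multiply $P$, $B$, and $Z$ by an abelian variety of dimension $q$, and we twist $L$ by a very ample line bundle on that factor. We keep the same notation.

\emph{Step 2: We construct the singularity.} Let $\mathcal T$ be the total space of $L^{-1}$, and let $t$ be the tautological section of the pull-back of $L^{-1}$. Let $s_j$ be the equation of $B_j$, and let $f_j\in H^0(P,L(B_j))$ be general. Define
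\[
Y=\{s_0=tf_0,\ \dots,\ s_c=tf_c\}\subset\mathcal T .
\]
By Bertini's theorem, $Y$ is smooth of dimension $n+q+1$ where $t\neq0$. The Cartier divisor $\{t=0\}\subset Y$ is $B_0\cap\dots\cap B_c$. So $Y$ is a local complete intersection, and it is smooth along the smooth locus of that divisor.

Along a double stratum, two components of one $B_j$ meet. After eliminating variables, the local equation of $Y$ is $x_1x_2=tf_j$. The restriction of $f_j$ to the stratum is non-zero and has transversal zeros away from the smaller strata. Hence, $Y$ is smooth in codimension $2$. Also, $Z$ is connected in codimension one, being a connected local complete intersection. So Lemma~\ref{lem:loops} applies.

Let $Y\to X$ be the Stein factorization of the map to the affine cone over $(P,L)$. It contracts $Z$ to an isolated singular point $x$. The variety $Z$ is locally a product of normal crossing varieties, so it is slc. By inversion of adjunction~\cite[Theorem 4.9]{Kol13}, the pair $(Y,Z)$ is lc near $Z$. By adjunction, $K_Y+Z$ is the pull-back of $K_P+B$ near $Z$, so it is torsion there. Hence, $(X;x)$ is lc.

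\emph{Step 3: We compute the fundamental group.} Shrink $Y$ to a regular neighborhood of $Z$. Removing a closed analytic subset of codimension at least $3$ from a local complete intersection does not change its fundamental group~\cite{HL90}. So $\pi_1(Y_\reg)=\pi_1(Y)=\pi_1(Z)$. The kernel of the surjection $\pi_1(Y\setminus Z)\to\pi_1(Y_\reg)$ is normally generated by $\gamma$. A general line $C$ in a general copy of the $\pp^n$ from Step 1 has $Z\cdot C=-L\cdot C=-1$. By Lemma~\ref{lem:loops}, we have $\gamma=1$.
\end{proof}

\subsection{Colored triangulations}
In this subsection, we produce the pairs $(P,B)$ from toric geometry.

\begin{proposition}\label{prop:toric}
Let $M$ be a closed PL manifold of dimension $n\geq2$. Assume that $M\times[-2,2]^c$ has a PL embedding in $\rr\pp^{n+c}$ for some $c\geq1$. Then there are $P$, $B$, and $Z$ as in Proposition~\ref{prop:ci}, with $\dim Z=n$ and $\pi_1(Z)\simeq\pi_1(M)$.
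\end{proposition}

\begin{proof}
Set $N=n+c$. For $1\leq j\leq c$, we define a PL function $u_j\colon\rr\pp^N\to[0,1]$. At $(p,y)\in M\times[-2,2]^c$, it is the minimum of $1$ and the $\ell^1$-distance from $y$ to $\{0\}^j\times[0,1]^{c-j}$. Elsewhere, it equals $1$. The zero sets of $u_1,\dots,u_c$ form a decreasing sequence.

Let $u=(u_1,\dots,u_c)$ and $\varepsilon=(\eta^c,\eta^{c-1},\dots,\eta)$, with $\eta>0$ small. For small positive $y_i$, we have $u_j=y_1+\dots+y_j$. So $u^{-1}(\varepsilon)$ has a connected component homeomorphic to $M$.

View $\rr\pp^N$ as $\partial[-1,1]^{N+1}/\pm1$. Choose a fine, centrally symmetric, linear triangulation of $\partial[-1,1]^{N+1}$ on whose simplices $u$ is affine. We move its vertices slightly within the faces of the cube to make them rational, and we transport $u$ accordingly. The fan over this triangulation has a centrally symmetric, smooth, projective refinement. To get one, cut by all the hyperplanes spanned by its walls, and then resolve by stellar subdivisions performed in antipodal pairs. This refinement gives a triangulation $K$ of $\rr\pp^N$, and $u$ is affine on its simplices.

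Inversion on the torus extends to an involution of the associated toric variety. It has finitely many fixed points, all in the torus. Let $P$ be the blow-up of the quotient at its singular points, and let $B$ be the image of the toric boundary. Then $P$ is smooth and projective, and $B$ is snc with dual complex $K$. The strata of $B$ are smooth projective toric varieties, and $2(K_P+B)$ is trivial on a Zariski neighborhood of $B$.

The \emph{color} of a vertex $v$ of $K$ is the largest $j$ with $u_j(v)=0$, or $0$ if there is none. Let $B_j$ be the sum of the components of color $j$. Call a simplex \emph{full} if its vertices have all the colors $0,\dots,c$. The variety $B_0\cap\dots\cap B_c$ has dimension $n$, and it is the union of the strata of the full simplices. These strata are simply connected. By van Kampen's theorem, this variety has the same connected components and fundamental groups as the order complex $\mathcal R$ of the poset of full simplices. Each connected component contains a $0$-dimensional stratum.

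We claim that, for small $\eta$, a closed simplex meets $u^{-1}(\varepsilon)$ if and only if it is full. For a point of the simplex, let $\mu_i$ be the sum of its barycentric coordinates at the vertices of color $i$. Then $u_j$ is bounded above and below by fixed positive multiples of $\mu_0+\dots+\mu_{j-1}$. So the equation $u=\varepsilon$ forces all the $\mu_i$ to be positive.

Conversely, take vertices $v_0,\dots,v_c$ of colors $0,\dots,c$ in a full simplex. We have $u_j(v_i)>0$ exactly when $i<j$. So the system $\sum_i\mu_iu(v_i)=\varepsilon$, $\sum_i\mu_i=1$ is triangular, and its solution is positive for small $\eta$. This proves the claim.

Thus, $u^{-1}(\varepsilon)$ is a complex of convex cells indexed by the full simplices, so it is homotopy equivalent to $\mathcal R$. We take for $Z$ the connected component corresponding to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
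By Propositions~\ref{prop:ci} and~\ref{prop:toric}, it suffices to embed $M'\times[-2,2]^c$ in $\rr\pp^{n+c}$ for some closed $n$-manifold $M'$ with $\pi_1(M')\simeq\pi_1(M)$.

If $n\geq4$, we embed a finite $2$-complex with fundamental group $\pi_1(M)$ in $\rr^{n+1}$. We let $M'$ be the boundary of a regular neighborhood, and we take $c=1$.

If $n=3$, let $\lambda=\det TM$. Wu's relation $w_2=w_1^2$ shows that $TM\otimes\lambda$ has $w_1=w_2=0$. So this bundle is trivial, and $TM\simeq\lambda^{\oplus3}$. Also $\lambda^{\oplus4}$ is trivial, because $\lambda$ is pulled back from $\rr\pp^3$. Embed $M$ smoothly in $\rr\pp^{10}$ so that the tautological bundle restricts to $\lambda$. The restriction of $T\rr\pp^{10}$ is stably $\lambda^{\oplus11}$. Hence, the normal bundle is stably trivial of rank $7$, so it is trivial. We take $M'=M$ and triangulate a tubular neighborhood.

If $n=2$, we apply the previous case to $M\times S^1$, which contains $M\times[-2,2]$.
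\end{proof}

\subsection{The remaining examples}

\begin{proposition}\label{prop:others}
Let $n\in\{2,3\}$. Each of the following groups is commensurable with the local fundamental group of an isolated lc singularity of dimension $n+1$:
\begin{enumerate}
\item $\pi_1(J)\rtimes_g\zz$, where $g$ is an automorphism of an abelian variety $J$ of dimension $n-1$,
\item $\Heis_{2n+1}(\zz)$,
\item any cusp group of rank $n+1$, and
\item $\Heis_3(\oo_F)\rtimes\oo_F^\times$ for a real quadratic field $F$, if $n=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we replace $g$ with a power that acts trivially on $H^0(J,K_J)$. Let $L$ be ample on $J$. Glue the $\pp^1$-bundles $\pp(L\oplus L)$, $\pp(L\oplus L)$, and $\pp(L\oplus g^*L)$ into a cycle along their distinguished sections, using $g$ for the last identification. The ample bundles $\oo(1)$ glue. We get a projective snc variety $Z$ with $K_Z\sim0$ and $\pi_1(Z)=\pi_1(J)\rtimes_g\zz$.

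By~\cite[Theorem 8, Propositions 9 and 10]{Kol11}, there is an isolated lc singularity with a partial resolution whose exceptional divisor is $Z$. This divisor is Cartier and anti-ample, and it satisfies the hypotheses of Lemma~\ref{lem:loops}. Moreover, the local fundamental group is an extension of $\pi_1(Z)$ by the cyclic group $\langle\gamma\rangle$. Lemma~\ref{lem:loops}, applied to a general ruling, shows that $\gamma$ has finite order. The extension is polycyclic, hence residually finite, so it is commensurable with $\pi_1(Z)$.

The other examples are classical. For (2), take the cone over a principally polarized abelian variety of dimension $n$.

For (3), pass to a torsion-free subgroup $\Gamma\leqslant{\rm SL}_{n+1}(\zz)$ of finite index. Tsuchihashi~\cite{Tsu83} adds a point to $(\rr^{n+1}+iC)/(\zz^{n+1}\rtimes\Gamma)$ and obtains an isolated normal singularity with local fundamental group $\zz^{n+1}\rtimes\Gamma$. It has a toroidal resolution with $K+E\sim0$, so it is lc. Isolated singularities are algebraic by~\cite{Art69}.

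For (4), consider the special unitary group of the form $z_1\bar z_3+z_2\bar z_2+z_3\bar z_1$ over $F(\sqrt{-1})$. A neat congruence subgroup acts on the product of two complex $2$-balls. The Baily--Borel compactification of the quotient adds finitely many points, and it is lc by~\cite[Proposition 3.4]{Mum77}. The local fundamental group at a cusp is the stabilizer of an isotropic line. Its unipotent part is a lattice in $\Heis_3(F)$. Together with matrices ${\rm diag}(u,1,u^{-1})$, where $u\in\oo_F^\times$, it generates a subgroup of finite index. This gives the group in (4), up to commensurability.
\end{proof}

\section{Threefold and fourfold log canonical singularities}\label{sec:class}

In this section, we finish the classification.

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:three}]
All the listed groups occur, by Theorem~\ref{thm:exist} and Proposition~\ref{prop:others}.

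Conversely, let $G$ be the local fundamental group of an isolated lc singularity of dimension $n+1$, with $n\in\{2,3\}$. If the singularity is klt, then $G$ is finite, so it is commensurable with $\pi_1(S^n)$. Otherwise, we place ourselves in the setting of Section~\ref{sec:loops}. By Proposition~\ref{prop:cusp}, we may assume that $\rho=0$. Then $H=\Lambda\simeq\zz^{2q}$ and $G=\pi_1(E)$, so there is an exact sequence
\[
1\to\zz^{2q}\to G\to\pi_1(\D)\to1,\qquad q\leq n-d .
\]
Note that the groups $\zz^{2q}$ with $q\leq n-1$ appear in the lists.

\emph{Case 1: $d=n$.} Then $q=0$, and $G$ is the fundamental group of the closed $n$-manifold $\D$.

\emph{Case 2: $d=0$.} Then $G=\zz^{2q}$, and we must exclude $q=n$. In that case, $E$ is an abelian variety by~\cite[Theorem 8.3]{Kaw85}. Choose $r>0$ with $rE$ Cartier. The equation of $rE$ maps $U$ to the $\cc^*$-bundle of $\oo_Y(rE)$, and it sends the loop around $E$ to $r$ times the fiber. Since $Y$ is aspherical, this class has infinite order. This contradicts $\rho=0$.

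\emph{Case 3: $d=1$.} If $\D$ is an interval, then $G=\zz^{2q}$ with $q\leq n-1$. Otherwise, $G=\pi_1(J)\rtimes_g\zz$. If $q=2$, this is a group of type (iii). If $q=1$, then $g$ has finite order, and $G$ is commensurable with $\zz^3=\pi_1(S^1\times S^1\times S^1)$. If $q=0$, then $n=3$ by Lemma~\ref{lem:wall}(3), and $G=\pi_1(S^2\times S^1)$.

\emph{Case 4: $d=2$ and $n=3$.} Suppose that $q=0$. By Lemma~\ref{lem:wall}(3), the surface $\D$ is a sphere or has non-empty boundary. So $G$ is free, and it is the fundamental group of a connected sum of copies of $S^2\times S^1$.

Suppose that $q=1$. By Lemma~\ref{lem:wall}(2), the surface $\D$ is closed, and we may assume that it is aspherical. The group $\Gamma$ acts trivially on $H^{1,0}(J)$, so $G$ is a central extension. Its class in $H^2(\D,\qq^2)$ pulls back to zero on $E$, because $G=\pi_1(E)$. In the Mayer--Vietoris spectral sequence of $E$, the kernel of $H^2(\D,\qq)\to H^2(E,\qq)$ is a subquotient of $\bigoplus_iH^1(E_i,\qq)$. The former has weight $0$ and the latter has weight $1$, so the kernel is zero. Hence, the class vanishes, and $G$ is commensurable with $\zz^2\times\pi_1(\D)$.
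\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
One direction is Theorem~\ref{thm:exist}. For the other, the trivial group is $\pi_1(S^n)$. So we may assume that $G$ is infinite, and then the singularity is not klt. We apply Theorem~\ref{thm:action} to $G$ itself.

An infinite, finitely generated, virtually nilpotent group has a non-trivial abelian characteristic subgroup, namely the center of its Fitting subgroup. So $H$ is finite. Since $G$ is torsion-free, it acts freely on $\tD$. Thus, $G$ is the fundamental group of a compact manifold of dimension $d\leq n$, which is closed if $d=n$.

As $G$ is not abelian, the only other case is $d=2$ and $n=3$. We apply Lemma~\ref{lem:wall}(3) to a subgroup of finite index, for which $q=0$. It shows that the non-compact surface $\tD$ has non-empty boundary. Hence, $G$ is free, so it is the fundamental group of a closed $3$-manifold.
\end{proof}

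\section{Examples and questions}\label{sec:ex}

The first example shows that a group can disappear when the dimension increases.

\begin{example}
Let $S$ be a Riemann surface of genus at least $2$. The group $\pi_1(S)$ occurs for isolated lc singularities of dimension $3$ and of every dimension at least $5$, by Theorem~\ref{thm:exist}. It does not occur in dimension $4$, by Theorem~\ref{thm:exact}. Indeed, a closed $3$-manifold with torsion-free and one-ended fundamental group is aspherical, so its group has cohomological dimension $3$. By the prime decomposition, $\zz^2*\zz$ does not occur in dimension $4$ either.
\end{example}

\begin{example}
Up to commensurability, $\zz^k$ occurs in dimension $3$ exactly for $k\in\{0,2,3\}$. It occurs in dimension $4$ exactly for $k\leq5$. This follows by inspecting the lists in Theorems~\ref{thm:three} and~\ref{thm:four}.
\end{example}

Outside the range of Theorem~\ref{thm:exact}, we do not determine which groups in a given commensurability class occur. In view of Theorem~\ref{thm:action}, a first step would be to answer the following question.

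\begin{question}
Which compact $3$-orbifolds arise as the quotient of $\tD$ by $G/H$ for a $4$-dimensional isolated lc singularity?
\end{question}

Our arguments use that the singularity is isolated, most essentially through Theorem~\ref{thm:semi}.

\begin{question}
Is there a similar classification for the fundamental group of the smooth locus near a non-isolated lc singularity of dimension at most $4$?
\end{question}

\end{document}
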